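\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fS}{\mathfrak S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Spectral data characterization for differential operators\\[0.2cm] of arbitrary order without restrictions on the spectra}
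\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We find necessary and sufficient conditions for the solvability of the inverse spectral problem for differential operators of any order $n\ge2$ on a finite interval. The eigenvalues may be multiple, and different boundary value problems may share eigenvalues. The result holds in a Sobolev scale that runs from distribution coefficients to regular ones. The admissible asymptotics of the data are described explicitly, so the existence of a model problem is not assumed. In the self-adjoint case, the data are characterized by asymptotics, symmetry and a sign condition alone. In the general case, one further condition is needed. It cannot be dropped, and it is equivalent to the nondegeneracy of a finite linear system.

\section{Introduction}

We study the inverse spectral problem for the equation
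\begin{equation}\label{eqv}
y^{(n)}+\sum_{\nu=0}^{n-2}p_\nu(x)y^{(\nu)}=\la y,\qquad x\in(0,1),\quad n\ge2,
\end{equation}
and for its quasi-differential generalization. The coefficients are complex and may be distributions. The spectral data come from the problems $\mathcal L_k$, $k=1,\dots,n-1$, with the boundary conditions
\begin{equation}\label{bc}
y^{[j]}(0)=0,\quad 0\le j<k,\qquad\quad y^{[j]}(1)=0,\quad 0\le j<n-k,
\end{equation}
where $y^{[j]}$ are quasi-derivatives. We ask which data can occur.

For $n=2$, the answer goes back to Gelfand and Levitan \cite{GL51}; see \cite{HM03} for distribution potentials and \cite{But07} for multiple eigenvalues. For $n>2$, the first solvability theorems are due to Leibenson \cite{Leib66,Leib71} and Yurko \cite{Yur02}. Yurko also proved that the Weyl--Yurko matrix determines the operator for any behavior of the spectra. His method of spectral mappings was extended to distribution coefficients by Bondarenko \cite{Bond22}.

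Our starting point is Bondarenko's paper \cite{Bond23} on the equation
\begin{equation}\label{eq3}
y'''+(\tau_1y)'+\tau_1y'+\tau_0y=\la y,\qquad \tau_1\in L_2(0,1),\quad\tau_0\in W_2^{-1}(0,1).
\end{equation}
Its main theorem characterizes the spectral data when both spectra are simple. The conditions consist of asymptotics, structural properties, and the invertibility of an operator in a sequence space. In the self-adjoint case, that paper also gives sufficient conditions which do not involve invertibility.

Sufficient conditions for self-adjoint operators of any order were then obtained in \cite{Bond24} for $p_\nu\in W_2^{\nu-1}$, and they are used in \cite{Bond26} for $p_\nu\in W_2^\nu$. As far as we know, these are the strongest results available. They require that
\begin{enumerate}
\item[(a)] the eigenvalues of each $\mathcal L_k$ are simple;
\item[(b)] the problems $\mathcal L_k$ and $\mathcal L_{k+1}$ have no common eigenvalues;
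\item[(c)] there exists a model operator whose data have the same asymptotic coefficients as the given data.
\end{enumerate}
These coefficients have been computed for $n=3,4$ (see \cite{Bond23,Bond4,Bond26}). Deciding which numbers can be such coefficients for general $n$ is named as a difficulty in \cite[Section~7]{Bond23}.

Here we remove (a), (b) and (c) for every $n$, and we obtain conditions that are both necessary and sufficient, with or without self-adjointness. We work in a scale of classes $\fF^\al$, $0\le\al\le n-1$, which contains the classes of \cite{Bond23,Bond24,Bond26}. The asymptotics in $\fF^\al$ turn out to contain exactly $\al^2$ free constants. The case $n=3$, $\al=1$ with simple spectra is that of \cite{Bond23}.

The proofs use several known ideas. Gauge transformations and factorized operators are as in \cite{DS85}. The expansion of Wronskians in power sums comes from the theory of tau functions \cite{SW85}, and identities like \eqref{eta} appear in \cite{DDT00}. Flows generated by products of solutions were used for $n=2$ in \cite{PT87}. Our main equation is a rational dressing in the sense of \cite{ZS79}, applied to Yurko's matrix of spectral mappings. Its solvability in the self-adjoint case is proved by extending the contour integration of \cite{Bond23,Bond24}; compare the vanishing lemma in \cite{BDT88}.

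Section~\ref{sec:main} states the results. Section~\ref{sec:sd} treats the structure and the asymptotics of the spectral data. In Section~\ref{sec:model}, we construct an operator that matches all but finitely many of the given data. The remaining data are corrected in Section~\ref{sec:equ}. Section~\ref{sec:sa} is devoted to the self-adjoint case, and Section~\ref{sec:concl} discusses the scope of the results.

We use the following \textbf{notations}:
\begin{itemize}
\item $E_{j,k}$ are the $n\times n$ matrix units, $E=E_{n,1}$, $J=\sum_kE_{k,k+1}$, $\Pi_k=\sum_{j\le k}E_{j,j}$, and $K=\sum_j(-1)^{j-1}E_{j,n+1-j}$. Thus $\det K=1$ and $K^*=K^{-1}=(-1)^{n-1}K$.
\item \emph{Unipotent} means lower triangular with unit diagonal.
\item $\vv_k=\pi k/n$ and $\eps=e^{\pi\ii/n}$.
\item $\cT_d$ is the span of $e^{\ii m\vv}$, $m=-d,-d+2,\dots,d$. Equivalently, it is the space of complex homogeneous polynomials of degree $d$ in $\cos\vv$ and $\sin\vv$.
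\item $s_1,\dots,s_n$ are the roots of $s^n=\la$, ordered so that $\Re s_1\le\dots\le\Re s_n$, and $\sigma_k=\Re(s_1+\dots+s_k)$.
\item Function spaces are taken over $(0,1)$, and $C,c$ in estimates are positive constants.
\end{itemize}

\section{Main results}\label{sec:main}

For an integer $\al\ge0$, let $\fF^\al$ be the class of $n\times n$ matrix functions $F$ such that $F-J$ is lower triangular, $\operatorname{tr}F=0$, and
$$
F_{k,j}\in W_2^{\al-(k-j)}\quad\text{if }0\le k-j\le\al,\qquad F_{k,j}\in L_1\quad\text{if }k-j>\al.
$$
The quasi-differential equation generated by $F$ is the system
\begin{equation}\label{sys}
Y'=(F(x)+\la E)Y,\qquad Y=(y,y^{[1]},\dots,y^{[n-1]})^T.
\end{equation}
If $T(x)$ is unipotent and absolutely continuous, the change $Y\mapsto TY$ replaces $F$ by $T\cdot F:=T'T^{-1}+TFT^{-1}$. It alters the quasi-derivatives, but neither the equation for $y$ nor the conditions \eqref{bc}. We call $F$ and $T\cdot F$ \emph{equivalent}.

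The class $\fF^0$ is the general class of associated matrices of \cite{Bond24}; it covers the regularization of distribution coefficients in \cite{MS16,MS19}. For $\al\ge\max(1,n-2)$, the equivalence classes in $\fF^\al$ are exactly the equations \eqref{eqv} with $p_\nu\in W_2^{\al+\nu+1-n}$ (Lemma~\ref{lem:gauge}).

Let $\mathcal C(x,\la)$ and $\Psi(x,\la)$ be the matrix solutions of \eqref{sys} with $\mathcal C(0,\la)=I$ and $\Psi(1,\la)=K$. The $k$-th leading principal minor $\Delta_k(\la)$ of $\Psi(0,\la)$ is the characteristic function of $\mathcal L_k$, and $\Delta_0=\Delta_n=1$. The Gauss decomposition
\begin{equation}\label{gauss}
\Psi(0,\la)=M(\la)B(\la),\qquad M\text{ unipotent},\quad B\text{ upper triangular},\quad B_{k,k}=\Delta_k/\Delta_{k-1},
\end{equation}
defines the meromorphic \emph{Weyl--Yurko matrix} $M$. The matrix of Weyl solutions is $\Phi=\mathcal CM=\Psi B^{-1}$. It is the only solution for which $\Phi(0,\la)$ is unipotent and $K^{-1}\Phi(1,\la)$ is upper triangular.

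A \emph{principal part} at $\mu\in\mathbb C$ is a unipotent matrix whose entries below the diagonal are polynomials in $(\la-\mu)^{-1}$ without constant term. There is a unique factorization
\begin{equation}\label{fact}
M(\la)=A_\mu(\la)\cN_\mu(\la),
\end{equation}
where $A_\mu$ is unipotent and holomorphic at $\mu$, and $\cN_\mu$ is a principal part at $\mu$. Indeed, the relations $M_{j,k}=A_{j,k}+\cN_{j,k}+\sum_{k<i<j}A_{j,i}\cN_{i,k}$ determine both factors by induction on $j-k$. We call $\fS=\{\cN_\mu\}_{\mu\in\mathbb C}$ the \emph{spectral data} of $F$. Away from the eigenvalues, $\cN_\mu=I$. Passing to $T\cdot F$ replaces $M$ by $T(0)M$, so it preserves $\fS$.

\begin{ip}
Given $\fS$, find $F$ up to equivalence.
\end{ip}

Uniqueness follows by the standard argument of \cite{Yur02,Bond22}.

\begin{thm}\label{thm:uniq}
Two matrices of $\fF^0$ with the same spectral data are equivalent.
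\end{thm}

Now let $\fS=\{\cN_\mu\}_{\mu\in\mathbb C}$ be an arbitrary family of principal parts. Let $m_k(\mu)\ge0$ be the order of the pole at $\mu$ of the exterior product of the first $k$ columns of $\cN_\mu$; in particular, $m_0=m_n=0$. For genuine spectral data, $m_k(\mu)$ is the multiplicity of $\mu$ as an eigenvalue of $\mathcal L_k$ (Lemma~\ref{lem:struct}). Put
$$
\rho_{l,k}^0=\frac{\pi}{\sin\vv_k}\Bigl(l-\frac12+\frac{k(n-k)}n\Bigr),\qquad\de=\frac1{4n}.
$$
Let $G$ be the $\la$-plane with the sets $\{(-1)^{n-k}\rho^n\colon|\rho-\rho^0_{l,k}|<\de\}$ removed, $l\ge1$, $1\le k<n$. Fix circles $\Gamma_\nu\subset G$ centered at $0$ whose radii tend to infinity.

A meromorphic row $z(\la)=(z_1,\dots,z_n)$ is called \emph{admissible} if $z\cN_\mu^{-1}$ is holomorphic at $\mu$ for every $\mu$. Denote by $\mathcal Z(x)$ the space of admissible rows such that
\begin{equation}\label{growth}
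|z_k(\la)|\le C|\la|^{-k/n}e^{x\Re s_k},\qquad k=1,\dots,n,\quad\la\in\Gamma_\nu,\quad\nu\text{ large}.
\end{equation}

\begin{thm}\label{thm:nsc}
Let $n\ge2$ and $0\le\al\le n-1$. A family $\fS$ of principal parts is the spectral data of some $F\in\fF^\al$ if and only if the following conditions hold.
\begin{enumerate}
\item For each $k=1,\dots,n-1$, the points $\mu$, repeated $m_k(\mu)$ times, can be arranged in a sequence $\{\la_{l,k}\}_{l\ge1}$ so that these points and the weight numbers $\be_{l,k}:=\Res\limits_{\la=\la_{l,k}}(\cN_{\la_{l,k}})_{k+1,k}$ satisfy, for large $l$,
\begin{align}
\la_{l,k}&=(-1)^{n-k}\Bigl(\rho^0_{l,k}+\sum_{j=1}^{\al}\frac{a_j(\vv_k)}{(\rho^0_{l,k})^j}+\frac{\varkappa_{l,k}}{l^\al}\Bigr)^n,\label{asla}\\
\be_{l,k}&=-n\la_{l,k}\Bigl(1+\sum_{j=2}^{\al}\frac{b_j(\vv_k)}{(\rho^0_{l,k})^j}+\frac{\varkappa'_{l,k}}{l^\al}\Bigr).\label{asbe}
\end{align}
Here $a_j\in\cT_{j-1}$ and $b_j\in\cT_{j-2}$ do not depend on $k$, and $\{\varkappa_{l,k}\},\{\varkappa'_{l,k}\}\in l_2$.
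\item $\mathcal Z(x)=\{0\}$ for every $x\in(0,1)$.
\end{enumerate}
\end{thm}

There are no structural conditions on the matrices $\cN_\mu$. Those of \cite{Bond23} merely describe the $3\times3$ principal parts with $m_1,m_2\le1$. Condition~2 takes the place of the invertibility condition of \cite{Bond23}. It means that a finite linear system is nondegenerate (Lemma~\ref{lem:main}), and it does not follow from condition~1 (Remark~\ref{rem:ex}).

We turn to the self-adjoint case. Put $F^\dagger=-K^{-1}F^*K$, and call $F$ \emph{self-adjoint} if $F^\dagger$ is equivalent to $F$. This expresses the formal self-adjointness of the differential expression multiplied by $\ii^n$. For \eqref{eq3}, it means that $\ii\tau_0$ and $\tau_1$ are real. For $\la\in\mathbb C$ and matrix functions $A(\la)$, put
$$
\la^\dagger=(-1)^n\bar\la,\qquad A^\sharp(\la)=A(\la^\dagger)^*,\qquad A^\dagger=K^{-1}(A^\sharp)^{-1}K.
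$$
Let $p=\lfloor n/2\rfloor$ and $W_\mu=\cN_\mu\Pi_p\cN_\mu^{-1}K^{-1}$. Let $\mathbb H$ be the half-plane $\Im\la>0$ for even $n$, and the half-plane $(-1)^p\Re\la>0$ for odd $n$.

\begin{thm}\label{thm:sa}
Let $n\ge2$ and $0\le\al\le n-1$. A family $\fS$ of principal parts is the spectral data of a self-adjoint $F\in\fF^\al$ if and only if it satisfies condition~1 of Theorem~\ref{thm:nsc} and
\begin{enumerate}
\item[\rm(S)] $\cN_{\mu^\dagger}=\cN_\mu^\dagger$ for all $\mu$;
\item[\rm(P)] $W_\mu$ is holomorphic at $\mu$ if $\mu\in\mathbb H$, and it has at most a simple pole at $\mu$, with negative semidefinite residue, if $\mu\in\partial\mathbb H$.
\end{enumerate}
\end{thm}

For equation \eqref{eq3}, this takes the following form.

\begin{cor}\label{cor:3}
The equations \eqref{eq3} with real $\ii\tau_0$ and $\tau_1$ are in one-to-one correspondence with the collections consisting of
\begin{itemize}
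\item numbers $\{\la_l\}_{l\ge1}$, taken up to order, such that $\Re\la_l\ge0$ and no purely imaginary value is repeated;
\item for each value $\mu$ with $\Re\mu>0$ that occurs $m\ge1$ times, a polynomial $g_\mu$ in $(\la-\mu)^{-1}$ of degree exactly $m$ without constant term;
\item for each value $\mu$ with $\Re\mu=0$, a number $\gamma_\mu>0$,
\end{itemize}
such that, for some $\theta\in\mathbb R$, some $\{\varkappa_l\},\{\varkappa_l'\}\in l_2$, and large $l$,
$$
\la_l=\Bigl(\frac{2\pi}{\sqrt3}\Bigl(l+\frac16-\frac{\theta}{2\pi^2l}+\frac{\varkappa_l}l\Bigr)\Bigr)^3,\qquad\Res_{\la=\la_l}g_{\la_l}=-3\la_l\Bigl(1+\frac{\varkappa_l'}l\Bigr).
$$
Here $\{\la_l\}$ is the spectrum of $\mathcal L_1$, $g_\mu$ is the singular part of $M_{2,1}$ at $\mu$, and $\gamma_\mu=-\Res_{\la=\mu}M_{3,1}$.
\end{cor}

Sufficiency is proved in three steps. First, any $a_j$ and $b_j$ are realized by an equation with polynomial coefficients. Second, a flow in $\fF^\al$ moves all large eigenvalues and their weight numbers to the prescribed values. Third, a transformation that is rational in $\la$ corrects the remaining data. Multiple and common eigenvalues occur only in the third step, which is algebraic.

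\section{Spectral data properties}\label{sec:sd}

We begin with two normal forms. Let $\mathcal U^\al$ be the space of diagonal matrices with zero trace and entries in $W_2^\al$.

\begin{lem}\label{lem:gauge}
Every $F\in\fF^\al$ is equivalent to $J+U$ with $U\in\mathcal U^\al$. If $\al\ge\max(1,n-2)$, the equivalence classes in $\fF^\al$ correspond bijectively to the equations \eqref{eqv} with $p_\nu\in W_2^{\al+\nu+1-n}$.
\end{lem}

\begin{proof}
The system $Y'=FY$ has a fundamental matrix whose leading principal minors do not vanish on $[0,1]$. To see this, choose the columns successively. The $k$-th minor is $\sum_iv_i(x)c_i$, where $c$ is the initial value of the $k$-th column, and the vector $v$ is absolutely continuous and nowhere zero. On a segment where $v_i\ne0$, fix the $c_j$ with $j\ne i$. The forbidden values of $c_i$ lie on an absolutely continuous curve, which has zero area. Hence almost every $c\in\mathbb C^n$ is suitable.

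Write this fundamental matrix as $TR$, with $T$ unipotent and $R$ upper triangular. Then $T^{-1}\cdot F=R'R^{-1}$ is upper triangular, so it equals $J+U$ with $U\in\mathcal U^0$. Let the index $d$ denote the $d$-th subdiagonal. The relation $T'=FT-T(J+U)$ gives
$$
U=F_0+[J,T_1],\qquad T_d'=[J,T_{d+1}]+\sum_{i=0}^dF_iT_{d-i}-T_dU\quad(d\ge1).
$$
Induction on $m$ shows that $T_d\in W_2^m$ whenever $d+m\le\al+1$. Thus $U\in\mathcal U^\al$.

For $J+U$ with $U=\diag(u_j)$, we have
$$
y^{[j]}=(\partial-u_j)\cdots(\partial-u_1)y=y^{(j)}+\sum_{i<j}t_{j,i}y^{(i)},\qquad t_{j,i}\in W_2^{\al+1-(j-i)}.
$$
For $j=n$, this is the left-hand side of \eqref{eqv}. If $\al\ge n-1$, the matrix $[t_{j,i}]$ makes $J+U$ equivalent to the companion matrix of \eqref{eqv}. If $\al=n-2\ge1$, the same holds after $y^{(n-1)}$ is replaced by $y^{(n-1)}+\varsigma y$, where $\varsigma'=p_0$, because $t_{n-1,0}-\varsigma$ is absolutely continuous. For $n=3$, this gives the associated matrix of \cite{Bond23}. Conversely, all these matrices lie in $\fF^\al$, and different choices of $\varsigma$ give equivalent ones. Finally, a fundamental system $\{y_j\}$ determines the $p_\nu$, since the matrix $[y_j^{(\nu)}]_{\nu\le n-2}$ has a right inverse in $W_2^1$.
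\end{proof}

\begin{lem}\label{lem:struct}
Let $\fS$ be a family of principal parts.
\begin{enumerate}
\item If $\fS$ is the spectral data of $F$, then $\Delta_k$ has a zero of order $m_k(\mu)$ at $\mu$.
\item If $m_k(\mu)=0$, then $\cN_\mu$ commutes with $\Pi_k$. If $m_k(\mu)\le1$ and $m_k(\mu)m_{k+1}(\mu)=0$ for all $k$, then $\cN_\mu=I+\sum_{k\colon m_k(\mu)=1}\be_kE_{k+1,k}/(\la-\mu)$ with $\be_k\ne0$.
\item The last nonzero component of an admissible row $z$ is entire. If $z_k$ is its first nonzero component, then $(\la-\mu)^{m_k(\mu)-m_{k-1}(\mu)}z_k$ is holomorphic at each $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_k(A)$ be the exterior product of the first $k$ columns of $A$.

1. The vector $\Delta_k\omega_k(M)=\omega_k(\Psi(0,\la))$ is entire and nowhere zero. The factor $A_\mu$ in \eqref{fact} does not change the order of the pole of $\omega_k$.

2. Split $\cN_\mu$ into blocks $N_{ij}$, $i,j=1,2$, with $N_{11}$ of size $k$. Up to sign, the entries of $N_{21}N_{11}^{-1}$ are coordinates of $\omega_k(\cN_\mu)$. They are polynomials in $(\la-\mu)^{-1}$ without constant term, so they vanish if $m_k(\mu)=0$. Under the second hypothesis, $\cN_\mu$ is therefore block diagonal with blocks of size at most two, and the formula follows.

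3. Put $h=z\cN_\mu^{-1}$. The rows $z$ and $h$ have the same last nonzero component. If $z_1=\dots=z_{k-1}=0$, the contraction of $\omega_k(\cN_\mu)$ with the holomorphic row $h$ equals $\pm z_k\omega_{k-1}(\cN_\mu)$. It remains to compare the orders of the poles.
\end{proof}

All our $l_2$-estimates rest on the next lemma.

\begin{lem}\label{lem:bessel}
Let $\kappa\in\mathbb C\setminus\{0\}$. Suppose that $|y_l|\le1$ and $\|y_l'-\kappa ly_l\|_{L_2}\le1$, $l\ge1$, on a segment $[a,b]\subset[0,1]$. Then, with $C$ depending only on $\kappa$,
$$
\sum_l\Bigl|\int_a^bgy_l\,dx\Bigr|^2\le C\|g\|_{L_2}^2,\qquad\Bigl\|\sum_lc_ly_l\Bigr\|_{L_2}^2\le C\sum_l|c_l|^2.
$$
\end{lem}

\begin{proof}
The two inequalities are dual to each other. By reflection, we may assume $\Re\kappa\le0$. For $y_l=e^{\kappa l(x-a)}$, they follow from Bessel's inequality if $\Re\kappa=0$, and from Hilbert's inequality if $\Re\kappa<0$. In general, put $g_l(t)=\int_t^be^{\kappa l(x-t)}g(x)\,dx$. By the special case, $\sum_l|g_l(t)|^2\le C\|g\|^2$ for each $t$. The claim follows from
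$$
\int_a^bgy_l\,dx=y_l(a)g_l(a)+\int_a^b(y_l'-\kappa ly_l)g_l\,dt.\qedhere
$$
\end{proof}

For the asymptotics, we use approximate solutions of Birkhoff type (cf.\ \cite{Nai68}). Consider a column $f=(f_0,\dots,f_{n-1})^T$ with
$$
f_i(x,s)=s^i\Bigl(1+\sum_{d\ge1}f_{i,d}(x)s^{-d}\Bigr),
$$
where the sums are finite and the $f_{i,d}$ are absolutely continuous. We call $f$ an \emph{approximate solution of order $\al$} if
\begin{equation}\label{approx}
\bigl(f'+sf-(F+s^nE)f\bigr)_i=s^{i-\al}\bigl(h_i(x)+O(s^{-1})\bigr),\qquad h_i\in L_2,\quad\sum_ih_i=0.
\end{equation}
Here $O(s^{-1})$ is a polynomial in $s^{-1}$ with coefficients in $L_1$ and without constant term.

For any $F\in\fF^0$, the functions $f_i=s^i$ form an approximate solution of order $0$. For $F=J+U$ with $U\in\mathcal U^\al$, one of order $\al$ is $f=\diag(s^i)\sum_{j=0}^\al g_js^{-j}$, where
$$
g_0=(1,\dots,1)^T,\qquad(J+E-I)g_{j+1}=g_j'-Ug_j,\qquad h=g_\al'-Ug_\al.
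$$
Indeed, the equation for $g_{j+1}$ is solvable if the entries on its right-hand side have zero sum. This holds for $j=0$, and we secure it at the next step by adding a function multiple of $g_0$ to $g_{j+1}$. Inductively, $g_j\in W_2^{\al+1-j}$.

Fix $k$ and an approximate solution of order $\al$. Put $\vv=\vv_k$ and $\la=(-1)^{n-k}\rho^n$, where $|\arg\rho|\le\pi/n$ and $|\rho|$ is large. The roots of $s^n=\la$ are $-\rho\eps^m$ with $m\equiv k\pmod2$. Let $\mathcal Y(x)$ have the columns $f(x,s)$, where $s$ runs over these roots, and put $D=\diag(1,\rho,\dots,\rho^{n-1})$. Then $D^{-1}\mathcal Y=\Omega+O(\rho^{-1})$, where $\Omega=[(s/\rho)^i]$ is constant and $\Omega/\sqrt n$ is unitary. The substitution $Y=\mathcal YZ$ turns \eqref{sys} into
$$
Z'=(\Lambda-H)Z,\qquad\Lambda=\diag(s),\qquad H=\rho^{-\al}\bigl(H_0(x)+O(\rho^{-1})\bigr).
$$
The $O$-term has an integrable majorant. The matrix $H_0=\Omega^{-1}\diag(h_i)\,\Omega\,(\Lambda/\rho)^{-\al}$ belongs to $L_2$ and has zero diagonal.

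Let $\mathbf\Lambda$ and $\mathbf H$ be the derivations induced on the $k$-th exterior power of $\mathbb C^n$. Let $\mathbf Z(x,t)$ be the transfer matrix of the induced system. The matrix $\mathbf\Lambda$ is diagonal with entries $\sigma(\mathcal I)=\sum_{s\in\mathcal I}s$, where $\mathcal I$ runs over the sets of $k$ roots. By Gronwall's inequality,
\begin{equation}\label{gron}
\|\mathbf Z(x,t)\|\le Ce^{(x-t)\sigma_k},\qquad x\le t.
\end{equation}
Duhamel's formula gives
\begin{gather*}
\mathbf Z(0,1)-e^{-\mathbf\Lambda}=\mathbf Z_1(0)+\int_0^1\mathbf Z(0,x)\mathbf H(x)\mathbf Z_1(x)\,dx,\\
\mathbf Z_1(x)=\int_x^1e^{(x-t)\mathbf\Lambda}\mathbf H(t)e^{(t-1)\mathbf\Lambda}\,dt.
\end{gather*}
Since $H_0$ has zero diagonal, each entry of $\rho^\al e^{(1-x)\sigma_k}\mathbf Z_1(x)$ has the form $\int_x^1gy\,dt+O(\rho^{-1})$. Here $g\in L_2$ is fixed, $|y|\le1$, and $y'=\kappa\rho y$ with a constant $\kappa\ne0$. Such integrals tend to zero uniformly in $x$, as one sees by approximating $g$ by smooth functions and integrating by parts. Lemma~\ref{lem:bessel} applies to them along any points $\rho_l$ with $|\rho_l-\rho^0_{l,k}|\le\de$, uniformly in $x$. By Minkowski's inequality, the function $\zeta(\rho)=|\rho|^{-1}+|\rho|^\al e^{\sigma_k}\|\mathbf Z(0,1)-e^{-\mathbf\Lambda}\|$ satisfies
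\begin{equation}\label{zeta}
\zeta(\rho)\to0\quad(|\rho|\to\infty),\qquad\{\zeta_l\}\in l_2,\quad\text{where }\zeta_l:=\max_{|\rho-\rho^0_{l,k}|\le\de}\zeta(\rho).
\end{equation}

For a set $\mathcal I$ of $j\le n$ distinct nonzero numbers, define
$$
Q_x(\mathcal I)=\frac{\det[f_i(x,s)]_{0\le i<j,\ s\in\mathcal I}}{\det[s^i]_{0\le i<j,\ s\in\mathcal I}},\qquad Q_x(\varnothing)=1.
$$
Among the sets of $k$ roots, the minimum $\sigma_k$ of $\Re\sigma(\mathcal I)$ is attained at
$$
\mathcal I_-=\{-\rho\eps^m\colon m=-k,-k+2,\dots,k-2\}\ \text{ if }\Im\rho\ge0,\qquad\mathcal I_+=\eps^2\mathcal I_-\ \text{ if }\Im\rho\le0.
$$
All sets other than $\mathcal I_\pm$ have $\Re\sigma(\mathcal I)\ge\sigma_k+c|\rho|$.

Let $\Delta_k^+$ be obtained from the minor $\Delta_k$ by replacing its last row with the next one, so that $M_{k+1,k}=\Delta_k^+/\Delta_k$. We have $\Psi(0,\la)=\mathcal Y(0)Z(0,1)\mathcal Y(1)^{-1}K$, where $Z(x,t)$ is the transfer matrix for $Z$. The Cauchy--Binet formula and Jacobi's formula for the minors of an inverse matrix yield
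\begin{equation}\label{two}
\begin{aligned}
\Delta_k&=\sum_\pm c_\pm e^{-\sigma(\mathcal I_\pm)}+O\bigl(\rho^{-k(n-k)-\al}e^{-\sigma_k}\zeta\bigr),\\
\Delta_k^+&=\sum_\pm v_\pm c_\pm e^{-\sigma(\mathcal I_\pm)}+O\bigl(\rho^{1-k(n-k)-\al}e^{-\sigma_k}\zeta\bigr).
\end{aligned}
\end{equation}
Here, up to a common sign,
$$
c_\pm=\frac{Q_0(\mathcal I_\pm)\,Q_1(\mathcal I_\pm^c)}{Q_1(\mathcal I_\pm\cup\mathcal I_\pm^c)}\prod_{s\in\mathcal I_\pm,\ s'\in\mathcal I_\pm^c}(s-s')^{-1},
$$
and $\mathcal I^c$ is the complementary set of roots. The number $v_\pm=O(\rho)$ is the ratio of the two minors of $[f_i(0,s)]_{s\in\mathcal I_\pm}$ with the rows $0,\dots,k-2,k$ and $0,\dots,k-1$.

Since $\mathcal I_+=\eps^2\mathcal I_-$ and $\sigma(\mathcal I_+)-\sigma(\mathcal I_-)=-2\ii\rho\sin\vv$, the ratio of the two main terms of $\Delta_k$ is
\begin{equation}\label{psi}
\Theta=\eps^{-2k(n-k)}e^{2\ii\psi(\rho)\sin\vv},\qquad\psi(\rho):=\rho+\frac1{2\ii\sin\vv}\log\frac{Q_0(\mathcal I_+)Q_1(\mathcal I_+^c)}{Q_0(\mathcal I_-)Q_1(\mathcal I_-^c)}.
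\end{equation}
Note that $\psi=\rho+O(\rho^{-1})$, and that $\Theta=-1$ exactly when $\psi=\rho^0_{l,k}$ for some $l$. Sylvester's determinant identity, applied to $[f_i(0,s)]$ with $0\le i\le k$ and $s\in\mathcal I_+\cup\mathcal I_-$, gives
\begin{equation}\label{eta}
v_+-v_-=-2\ii\rho\,\eta(\rho)\sin\vv,\qquad\eta(\rho):=\frac{Q_0(\mathcal I_+\cup\mathcal I_-)\,Q_0(\mathcal I_+\cap\mathcal I_-)}{Q_0(\mathcal I_+)\,Q_0(\mathcal I_-)}.
\end{equation}

We first take $\al=0$. Estimates of the following kind are known \cite{Yur02,Bond22}, but we need the exact numbering and the uniformity.

\begin{lem}\label{lem:rough}
Let $F\in\fF^0$. The zeros of $\Delta_k$, counted with multiplicities, can be written as $\la_{l,k}=(-1)^{n-k}\rho_{l,k}^n$, $l\ge1$, with $|\rho_{l,k}-\rho^0_{l,k}|<\de$ for large $l$. For large $\la\in G$ and $x\in[0,1]$,
\begin{gather}
c\le|\la|^{k(n-k)/n}e^{\sigma_k}|\Delta_k(\la)|\le C,\label{estD}\\
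|\Phi_{j,k}|\le C|\la|^{(j-k)/n}e^{x\Re s_k},\qquad|(\Phi^{-1})_{k,j}|\le C|\la|^{(k-j)/n}e^{-x\Re s_k}.\label{estPhi}
\end{gather}
All this holds uniformly for $F+V$, where $V$ ranges over a small ball in $\mathcal U^0$.
\end{lem}

\begin{proof}
Suppose that $|\rho-\rho^0_{l,k}|\ge\de$ for all $l$. If $\Im\rho\ge0$, then $c\le|1+\Theta|\le C$. If $\Im\rho\le0$, the same holds for $1+\Theta^{-1}$. So \eqref{zeta} and \eqref{two} imply \eqref{estD} for these $\rho$. By Rouch\'e's theorem, each distant disk $|\rho-\rho^0_{l,k}|<\de$ contains exactly one zero.

To count the zeros, take $|\rho|\sin\vv=\pi(N+k(n-k)/n)$ and let $\arg\rho$ run from $0$ to $\pi/n$. On this arc,
$$
\Delta_k=\mathrm{const}\cdot\rho^{-k(n-k)}e^{-\sigma(\mathcal I_-)}(1+\Theta_0)(1+o(1)),\qquad\Theta_0=\eps^{-2k(n-k)}e^{2\ii\rho\sin\vv}.
$$
The factor $1+\Theta_0$ stays in the right half-plane and goes from $2$ to $1+o(1)$. The value $\Im\sigma(\mathcal I_-)$ goes from $|\rho|\sin\vv$ to $0$. Hence $\arg\Delta_k$ increases by $\pi N+o(1)$. The lower arc contributes the same amount, so the circle encloses $N$ zeros.

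The transfer matrices $D^{-1}\mathcal C(x)\mathcal C(t)^{-1}D$ also satisfy \eqref{gron}, in every exterior power. Put $\hat\Phi=D^{-1}\Phi D$. By \eqref{gauss} and \eqref{estD},
$$
\omega_k(\hat\Phi)=\frac{\omega_k(D^{-1}\mathcal C(x)\mathcal C(1)^{-1}DK)}{\rho^{k(n-k)}\Delta_k}=O(e^{x\sigma_k}).
$$
Contract this with the exterior product of the first $k-1$ rows of $D^{-1}\mathcal C(x)^{-1}D$, which is $O(e^{-x\sigma_{k-1}})$. Since $M$ is unipotent, the result is the $k$-th column of $\hat\Phi$, up to sign. This proves the first estimate in \eqref{estPhi}. The second follows by Cramer's rule, because $\det\Phi=1$ and $\sigma_n=0$.

Finally, adding $V$ to $F$ changes $\zeta$ by $O(\|V\|_{L_1})$. So, for small $V$, it changes $\Delta_k$ by at most $|\Delta_k|/2$ at large $\rho$ outside the disks. This gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $F$ and $\tilde F$ have the same data. By \eqref{fact}, $P=\Phi\tilde\Phi^{-1}$ is entire in $\la$. By \eqref{estPhi}, $P_{j,k}=O(|\la|^{(j-k)/n})$ on $\Gamma_\nu$. Hence $P$ is independent of $\la$ and lower triangular, and $P'=(F+\la E)P-P(\tilde F+\la E)$. The superdiagonal of this equation shows that all $P_{k,k}$ are equal. Since $\det P=1$ and $P(0)$ is unipotent, they equal $1$. Thus $F=P\cdot\tilde F$.
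\end{proof}

The dependence of the asymptotic coefficients on $k$ is governed by the functions $Q_x$.

\begin{lem}\label{lem:asympt}
The spectral data of any $F\in\fF^\al$, $0\le\al\le n-1$, satisfy condition~1 of Theorem~\ref{thm:nsc}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gauge}, we may assume that $F$ has an approximate solution of order $\al$. Put $\rho_l^*=\psi^{-1}(\rho^0_{l,k})$. On the circle $|\rho-\rho^0_{l,k}|=\de$, formula \eqref{two} gives
$$
M_{k+1,k}=\frac{v_-+v_+\Theta}{1+\Theta}+O(l^{1-\al}\zeta_l).
$$
By \eqref{psi} and \eqref{eta}, the fraction has the residue $-\rho\eta/\psi'$ at $\rho=\rho_l^*$, and $d\la=n\la\,d\rho/\rho$. Moreover, $1+\Theta(\rho_{l,k})=O(l^{-\al}\zeta_l)$. Therefore,
\begin{equation}\label{impl}
\rho_{l,k}=\rho_l^*+O(l^{-\al}\zeta_l),\qquad\be_{l,k}=-n\la_{l,k}\Bigl(\frac{\eta(\rho_l^*)}{\psi'(\rho_l^*)}+O(l^{-\al}\zeta_l)\Bigr).
\end{equation}

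Multiply each column of both determinants in $Q_x(\mathcal I)$ by $s^{1-j}$. We see that $Q_x(\mathcal I)$ is a symmetric polynomial in the variables $s^{-1}$, $s\in\mathcal I$, with constant term $1$. Setting one variable to zero gives the corresponding polynomial in $j-1$ variables. Hence, for $d\le n-1$, the part of degree $d$ of $\log Q_x(\mathcal I)$ is a weighted homogeneous polynomial in the power sums $\sum_{s\in\mathcal I}s^{-i}$, $i\le d$, and this polynomial does not depend on $j$.

For an \emph{arc} $\mathcal I=\{t\eps^m\colon m=1-j,3-j,\dots,j-1\}$ of $j$ points with center $t$, these power sums equal $t^{-i}\sin(i\vv_j)/\sin(\pi i/n)$. Consequently, for $0\le j\le n$,
\begin{equation}\label{defq}
\log Q_x(\mathcal I)=\sum_{d=1}^{n-1}q_{x,d}(\vv_j)t^{-d}+O(t^{-n}),\qquad q_{x,d}\in\cT_d^0,
\end{equation}
where $\cT_d^0:=\{q\in\cT_d\colon q(0)=0\}=\sin\vv\cdot\cT_{d-1}$.

All the sets in \eqref{psi} and \eqref{eta} are arcs. The center of $\mathcal I_\pm$ is $-\rho\eps^{\pm1}$, that of $\mathcal I_\pm^c$ is $\rho\eps^{\pm1}$, and that of $\mathcal I_+\cup\mathcal I_-$ and $\mathcal I_+\cap\mathcal I_-$ is $-\rho$. So, up to $O(\rho^{-n})$,
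\begin{align}
\psi&=\rho-\sum_{d=1}^{n-1}\sin\frac{\pi d}n\cdot\frac{(-1)^dq_{0,d}(\vv)+q_{1,d}(\pi-\vv)}{\sin\vv}\,\rho^{-d},\label{psiq}\\
\log\eta&=\sum_{d=1}^{n-1}(L_dq_{0,d})(\vv)\,(-\rho)^{-d},\label{etaq}
\end{align}
where $(L_dq)(\vv)=q(\vv+\frac\pi n)+q(\vv-\frac\pi n)-2\cos\frac{\pi d}n\,q(\vv)$. The operator $L_d$ annihilates $e^{\pm\ii d\vv}$, and it multiplies $e^{\ii m\vv}$ with $|m|<d$ by a nonzero number. Hence
\begin{equation}\label{onto}
L_d\cT_d^0=\cT_{d-2},\qquad 1\le d\le n-1,\qquad\cT_{-1}:=\{0\}.
\end{equation}

Let $\mathcal G$ be the set of formal series $1+\sum_{d\ge2}c_d(\vv)\rho^{-d}$ with $c_d\in\cT_{d-2}$. Since $\cT_i\cT_j\subset\cT_{i+j}\subset\cT_{i+j+2}$, it is a multiplicative group. Likewise, $\rho\,\mathcal G$ is a group under composition. It acts on $\mathcal G$ by substitution, and the derivatives of its elements lie in $\mathcal G$. Thus
\begin{equation}\label{bij}
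(\psi,\eta)\mapsto\bigl(\psi^{-1},(\eta/\psi')\circ\psi^{-1}\bigr)
\end{equation}
is a bijection of $\rho\,\mathcal G\times\mathcal G$ onto itself, and it respects congruence modulo $\rho^{-n}$. By \eqref{psiq}--\eqref{onto}, our pair $(\psi,\eta)$ belongs to this set modulo $\rho^{-n}$. Now \eqref{impl} and \eqref{zeta} give \eqref{asla} and \eqref{asbe}.
\end{proof}

\begin{remark}
In particular, $b_2$ is a constant. For $n=4$, the formulas in the preprint \cite{Bond4} correspond to $4b_2=t_0+\theta$ for $k=1,3$, but to $4b_2=t_0+2\theta$ for $k=2$, where $t_0=p_2(0)$ and $\theta=\int_0^1p_2\,dx$. The latter appears to be a misprint. As a check, for $y^{(4)}+\theta y''=\la y$, the number $\be_{l,2}$ is the derivative of $\la_{l,2}$ with respect to the length of the interval, and this gives $4b_2=2\theta$.
\end{remark}

\section{Model problem}\label{sec:model}

In this section, we show that any data satisfying condition~1 agree, outside a finite set, with the data of some matrix of $\fF^\al$.

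\begin{lem}\label{lem:poly}
Let $\al\le n-1$. For any $a_j\in\cT_{j-1}$ and $b_j\in\cT_{j-2}$, $j\le\al$, there is an equation \eqref{eqv} with polynomial coefficients whose data satisfy \eqref{asla} and \eqref{asbe}.
\end{lem}

\begin{proof}
Take polynomials $w_1(x),\dots,w_{n-1}(x)$, and put $w=1+\sum_jw_js^{-j}$ and $f_i=(\partial+s)^iw$. Then $f_n-s^nw=O(s^{n-2})$. So we can successively choose polynomials $p_{n-2},\dots,p_0$ such that
$$
f_n+\sum_{\nu=0}^{n-2}p_\nu f_\nu-s^nw=O(s^{-1}).
$$
Then $(f_0,\dots,f_{n-1})^T$ satisfies \eqref{approx}, with $h=0$, for the companion matrix of \eqref{eqv}.

We claim that all the functions $q_{x,d}\in\cT_d^0$, $x\in\{0,1\}$, $1\le d\le n-1$, can be prescribed. This suffices. Indeed, \eqref{bij} converts $a_j,b_j$ into the required $\psi,\eta$. By \eqref{onto}, we can choose $q_{0,d}$ to satisfy \eqref{etaq}, and then choose $q_{1,d}$ to satisfy \eqref{psiq}.

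Fix $x\in\{0,1\}$. We choose the numbers $w_j^{(r)}(x)$ with $j+r=d$ by induction on $d\le n-1$. Since $f_{i,d}=\sum_r\binom irw_{d-r}^{(r)}$, they are related to $f_{0,d}(x),\dots,f_{d-1,d}(x)$ by an invertible triangular system. So the latter values are at our disposal. Expanding the determinant in $Q_x$ by rows, we get
$$
q_{x,d}(\vv_j)=\sum_{i=0}^{j-1}c_{j,i}f_{i,d}(x)+(\text{terms already fixed}),\qquad j=1,\dots,d.
$$
Here $c_{j,i}$ is computed on the arc of $j$ points with center $1$. It is the determinant $\det[s^e]$ with the exponents $0,\dots,j-1$, in which $i$ is replaced by $i-d$, divided by the Vandermonde determinant.

For $i=j-1$, the exponents $e=0,\dots,j-2,j-1-d$ are distinct modulo $n$. The numerator is then a nonzero multiple of the Vandermonde determinant of the distinct numbers $\eps^{2e}$. Hence $c_{j,j-1}\ne0$, and the values $q_{x,d}(\vv_1),\dots,q_{x,d}(\vv_d)$ can be prescribed. They determine an element of $\cT_d^0$. Finally, Hermite interpolation provides polynomials $w_j$ with the chosen derivatives at both endpoints.
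\end{proof}

The next lemma is related to the local solvability theorems of \cite{Yur02,Bond23,BondLoc}. It controls only the large eigenvalues and makes no assumption on the others.

\begin{lem}\label{lem:tail}
Let $\al\ge0$ and $\tilde U\in\mathcal U^\al$. Let $\tilde\la_{l,k}$ and $\tilde\be_{l,k}$ be the eigenvalues and the weight numbers of $J+\tilde U$. Suppose that numbers $\la_{l,k},\be_{l,k}$ satisfy
\begin{equation}\label{xi}
\{l^\al\xi_{l,k}\}\in l_2,\qquad\xi_{l,k}:=l^{1-n}|\la_{l,k}-\tilde\la_{l,k}|+l^{-n}|\be_{l,k}-\tilde\be_{l,k}|.
\end{equation}
Then there exist $N$ and $U\in\mathcal U^\al$ such that $J+U$ has the eigenvalues $\la_{l,k}$ and the weight numbers $\be_{l,k}$ for all $l>N$ and all $k$.
\end{lem}

\begin{proof}
\textsc{Step 1.} We define a vector field. Let $U$ range over a small ball $\mathfrak B\subset\mathcal U^\al$ centered at $\tilde U$, on which Lemma~\ref{lem:rough} holds uniformly, and let $l$ be large. Consider the circles $|\rho-\rho^0_{l,k}|=2j\de$, $j=1,\dots,n$. For each $k'\ne k$, the removed disks with index $k'$ meet at most one of them. So one of these circles is mapped by $\nu=(-1)^{n-k}\rho^n$ onto a contour $\gamma_{l,k}\subset G$.

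Inside $\gamma_{l,k}$, the functions $\Delta_{k\pm1}$ have no zeros, and $\Delta_k$ has one zero $\la_{l,k}(U)$. This zero and its weight number $\be_{l,k}(U)\ne0$ are holomorphic in $U$, and $|\be_{l,k}(U)|\le Cl^n$ by \eqref{estPhi}. Put
$$
R(x,\nu)=\Phi(x,\nu)E_{k+1,k}\Phi(x,\nu)^{-1},\qquad g(\nu)=\frac{\be_{l,k}-\tilde\be_{l,k}}{\nu-\la_{l,k}(U)}+\frac{\be_{l,k}(U)(\la_{l,k}-\tilde\la_{l,k})}{(\nu-\la_{l,k}(U))^2}.
$$
By Lemma~\ref{lem:struct}, the principal parts at the points inside $\gamma_{l,k}$ commute with $\Pi_{k\pm1}$, and hence with $E_{k+1,k}$. So $R$ is holomorphic there. Let $R_0$ and $R_-$ be its diagonal and strictly lower triangular parts. Define
$$
V_{l,k}(U)=-\frac1{2\pi\ii}\oint_{\gamma_{l,k}}g(\nu)R_0'(x,\nu)\,\frac{d\nu}\nu.
$$
This is a holomorphic map from $\mathfrak B$ to $\mathcal U^\al$.

\textsc{Step 2.} Let $d$ denote the derivative with respect to $U$ in the direction $V_{l,k}$. We show that
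\begin{equation}\label{dM}
dM_{j+1,j}(\la)=\de_{j,k}\,\bigl(g(\la)+\mathrm{const}\bigr),
\end{equation}
where $\de_{j,k}$ is the Kronecker symbol. The lower triangular part of the equation $R'=[J+U+\nu E,R]$ reads
$$
R_-'+R_0'=[J+U,R_-]+\nu[E,R].
$$
Also $[E,R_-]=0$. Therefore, for $\la$ outside $\gamma_{l,k}$, the matrix
$$
\Xi(x,\la)=\frac1{2\pi\ii}\oint_{\gamma_{l,k}}g(\nu)\Bigl(\frac{R(x,\nu)}{\la-\nu}+\frac{R_-(x,\nu)}\nu\Bigr)d\nu
$$
satisfies $\Xi'-[J+U+\la E,\Xi]=V_{l,k}$. Thus $\Phi^{-1}\Xi\Phi$ and $\Phi^{-1}d\Phi$ have the same $x$-derivative $\Phi^{-1}V_{l,k}\Phi$, and their difference does not depend on $x$.

At $x=1$, we have $\Phi=KB^{-1}$, so $\Phi^{-1}d\Phi$ is upper triangular. The only entry of $K^{-1}R(1,\nu)K=B^{-1}E_{k+1,k}B$ below the diagonal is $\Delta_k^2/(\Delta_{k-1}\Delta_{k+1})$. Its double zero cancels the pole of $g$. Hence $\Xi(1,\la)$ is lower triangular, and $\Phi^{-1}\Xi\Phi$ is upper triangular at $x=1$.

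It follows that $M^{-1}dM$ and $M^{-1}\Xi(0,\la)M$ have the same first subdiagonal. The matrix $R(0,\nu)$ is strictly lower triangular, with first subdiagonal $E_{k+1,k}$. This gives \eqref{dM}. Comparing the singular parts in \eqref{dM}, we obtain
\begin{equation}\label{dla}
d\la_{l,k}(U)=\la_{l,k}-\tilde\la_{l,k},\qquad d\be_{l,k}(U)=\be_{l,k}-\tilde\be_{l,k}.
\end{equation}
All the other large eigenvalues and their weight numbers have zero derivative.

\textsc{Step 3.} We estimate the sum of the $V_{l,k}$ for fixed $k$. On $\gamma_{l,k}$, we have $|g|\le Cl\xi_{l,k}$, and the matrix $X=\rho D^{-1}RD$ is bounded by \eqref{estPhi}. It satisfies $X'=[\rho S+U,X]$, where $S=J+(-1)^{n-k}E$ has distinct eigenvalues. Thus
$$
V_{l,k}=\oint\chi_l(\rho)\,\rho^{-1}\diag X'(x,\rho)\,d\rho,\qquad|\chi_l|\le C\xi_{l,k},
$$
where $\chi_l$ is independent of $x$. For $0\le j\le\al$, repeated differentiation gives
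$$
\rho^{-1}X^{(j+1)}=\rho^j(\operatorname{ad}S)^{j+1}X+O(l^{j-1})\quad\text{in }L_2.
$$
The remainders contribute at most $C\sum_ll^{j-1}\xi_{l,k}$ to the norm of $\sum_lV_{l,k}^{(j)}$.

The entries of $(\operatorname{ad}S)^{j+1}X$ are fixed linear combinations of the off-diagonal entries $y$ of $X$ in an eigenbasis of $S$. Each of these satisfies $|y|\le C$ and $\|y'-\kappa ly\|_{L_2}\le C$ with a constant $\kappa\ne0$. After integration against $\chi_l\rho^j\,d\rho$, the same bounds hold with $Cl^j\xi_{l,k}$ in place of $C$. By Lemma~\ref{lem:bessel} and the Cauchy--Schwarz inequality,
$$
\Bigl\|\sum_{N<l\le N'}V_{l,k}(U)\Bigr\|_{W_2^\al}^2\le C\sum_{l>N}(l^\al\xi_{l,k})^2,\qquad U\in\mathfrak B.
$$

\textsc{Step 4.} By Step~3, the field $V=\sum_k\sum_{l>N}V_{l,k}$ is holomorphic on $\mathfrak B$, and its supremum tends to zero as $N\to\infty$. By Cauchy's estimates, it is Lipschitz on the ball of half the radius. For large $N$, the problem $dU/dt=V(U)$, $U|_{t=0}=\tilde U$, therefore has a solution in $\mathfrak B$ for $0\le t\le1$. By \eqref{dla}, $U|_{t=1}$ has the required data.
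\end{proof}

\section{Main equation and proof of Theorem~\ref{thm:nsc}}\label{sec:equ}

Let $\fS$ satisfy condition~1. By Lemmas~\ref{lem:poly}, \ref{lem:gauge} and~\ref{lem:tail}, there is a matrix $\tilde F\in J+\mathcal U^\al$ with $\tilde\la_{l,k}=\la_{l,k}$ and $\tilde\be_{l,k}=\be_{l,k}$ for $l>N$. From now on, a tilde marks the objects related to this $\tilde F$. By \eqref{asla} and assertion~2 of Lemma~\ref{lem:struct}, the set $\Sigma=\{\mu\colon\cN_\mu\ne\tilde\cN_\mu\}$ is finite. Put $r_0=r_n=1$ and
\begin{equation}\label{defr}
r_k(\la)=\prod_{l\le N}\frac{\la-\la_{l,k}}{\la-\tilde\la_{l,k}},\qquad\Delta_k:=r_k\tilde\Delta_k.
\end{equation}
Then $r_k(\infty)=1$. The function $\Delta_k$ is entire, has a zero of order $m_k(\mu)$ at each $\mu$, and satisfies \eqref{estD}.

The matrices $\Upsilon_\mu(x,\la)=\tilde\Phi(x,\la)\cN_\mu(\la)^{-1}$ have determinant $1$. For $\mu\notin\Sigma$, they are holomorphic at $\mu$. Choose $d$ so that, for $\mu\in\Sigma$ and all $x$, the poles of $\Upsilon_\mu^{\pm1}$ at $\mu$ have order at most $d$. Our \emph{main equation} is the following finite linear system for the matrices $P_{\mu,j}(x)$:
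\begin{equation}\label{main}
P=I+\sum_{\mu\in\Sigma}\sum_{j=1}^d\frac{P_{\mu,j}(x)}{(\la-\mu)^j},\qquad P\Upsilon_\mu\text{ is holomorphic at }\mu\text{ for each }\mu\in\Sigma.
\end{equation}

\begin{lem}\label{lem:main}
For $x\in[0,1]$, the system \eqref{main} is uniquely solvable if and only if $\mathcal Z(x)=\{0\}$. This always holds for $x=0$ and $x=1$. Moreover, $P(0,\la)$ is unipotent and $P(1,\la)$ is lower triangular.
\end{lem}

\begin{proof}
Each row of $P$ contains $nd|\Sigma|$ unknowns. The local Smith form of $\Upsilon_\mu$ is $\diag((\la-\mu)^{\kappa_i})$, where $|\kappa_i|\le d$ and $\sum\kappa_i=0$. So the requirement at $\mu$ amounts to $\sum_i(d-\kappa_i)=nd$ linear equations for each row. Thus the system is equivalent to a square one.

The solutions of the homogeneous system are the rational rows $u$ such that $u(\infty)=0$ and $z=u\tilde\Phi(x,\cdot)$ is admissible. By \eqref{estPhi}, such a row $z$ satisfies \eqref{growth}. Conversely, if $z\in\mathcal Z(x)$, then $u=z\tilde\Phi^{-1}$ has poles only in $\Sigma$ and tends to zero on $\Gamma_\nu$. So it is rational and vanishes at infinity. This proves the first assertion.

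Now let $x\in\{0,1\}$. Let $u\ne0$ be any rational row for which $z=u\tilde\Phi$ is admissible, and let $u_j$ be its last nonzero component. We apply assertion~3 of Lemma~\ref{lem:struct}. If $x=0$, then $u_j$ is the last nonzero component of $z=u\tilde M$, so it is entire. If $x=1$, then $z=uK\tilde B^{-1}$. Its first nonzero component is $z_k=\pm u_j\tilde\Delta_{k-1}/\tilde\Delta_k$ with $k=n+1-j$, so $u_jr_k/r_{k-1}$ is entire.

In both cases, $u_j$ cannot vanish at infinity. Hence the homogeneous system has only the zero solution, and the last nonzero entry in each row of $P$ is the diagonal one. For $x=0$, this entry is entire, so it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
\emph{Necessity.} Condition~1 is Lemma~\ref{lem:asympt}. If $z\in\mathcal Z(x)$, then $z\Phi(x,\cdot)^{-1}$ is entire by \eqref{fact}, and it tends to zero on $\Gamma_\nu$ by \eqref{estPhi}. Hence $z=0$.

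\emph{Sufficiency.} By Lemma~\ref{lem:main}, the system \eqref{main} has a unique solution for every $x\in[0,1]$. Equating all the singular Laurent coefficients to zero, we write it as $\mathcal A(x)\mathbf p=\mathbf b(x)$. The entries of $\mathcal A$ and $\mathbf b$ belong to $W_2^{\al+1}$, and $\mathcal A(x)$ is injective for each $x$. Hence $\mathbf p=(\mathcal A^*\mathcal A)^{-1}\mathcal A^*\mathbf b\in W_2^{\al+1}$.

The function $\det P$ has no poles and equals $1$ at infinity, so $\det P\equiv1$. Put $\Phi=P\tilde\Phi$. For every $\mu$, the matrix $\Phi\cN_\mu^{-1}$ is holomorphic and invertible at $\mu$. Since $\cN_\mu$ does not depend on $x$, the rational function
$$
\Phi'\Phi^{-1}=P'P^{-1}+P(\tilde F+\la E)P^{-1}
$$
has no finite poles. Expanding it at infinity, we find that $\Phi'=(F+\la E)\Phi$, where
$$
F=\tilde F+[P_1,E],\qquad P_1=\sum_{\mu\in\Sigma}P_{\mu,1}.
$$
The commutator is lower triangular, has zero trace, and belongs to $W_2^{\al+1}$. Therefore, $F\in\fF^\al$.

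By Lemma~\ref{lem:main}, the matrix $\Phi(0,\la)=P(0,\la)\tilde M$ is unipotent, and $K^{-1}\Phi(1,\la)=K^{-1}P(1,\la)K\tilde B^{-1}$ is upper triangular. Thus $\Phi$ is the matrix of Weyl solutions of $F$, and $M=\Phi(0,\cdot)$. Since $M\cN_\mu^{-1}$ is holomorphic at every $\mu$, the spectral data of $F$ equal $\fS$.
\end{proof}

\begin{remark}\label{rem:ex}
Condition~2 cannot be omitted for any $n$ and $\al$. Take $\tilde F=J$ and a large eigenvalue $\mu=\tilde\la_{l,k}$, and replace the single number $\tilde\be_{l,k}$ by $\tilde\be_{l,k}+t\ne0$. Condition~1 is preserved, and $\Upsilon_\mu=\tilde\Upsilon\,(I-tE_{k+1,k}/(\la-\mu))$, where $\tilde\Upsilon=\tilde\Phi\tilde\cN_\mu^{-1}$.

Let $Y$ be the column $k+1$ of $\tilde\Upsilon$, and let $v$ be the row $k$ of $\tilde\Upsilon^{-1}$ at $\la=\mu$. Put $c(x)=v\,\partial_\la Y|_{\la=\mu}$. The row $v/(\la-\mu)$ solves the homogeneous system whenever $tc(x)=1$. The derivative $c'=v_nY_1$ is a product of two nonzero analytic functions, so $c$ is not constant. Choose $x_0\in(0,1)$ with $c(x_0)\notin\{0,-1/\tilde\be_{l,k}\}$, and put $t=1/c(x_0)$. Then $\mathcal Z(x_0)\ne\{0\}$.
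\end{remark}

\section{Self-adjoint case}\label{sec:sa}

The map $A\mapsto A^\dagger$ is a multiplicative involution. It fixes $K$ and preserves the classes of unipotent and of upper triangular matrices. It also takes fundamental matrices of \eqref{sys} for $F$ to those for $F^\dagger$. Hence $M^\dagger$ is the Weyl--Yurko matrix of $F^\dagger$. By the uniqueness of \eqref{fact},
\begin{equation}\label{sym}
\text{the principal part of }F^\dagger\text{ at }\mu^\dagger\text{ is }\cN_\mu^\dagger.
\end{equation}

\begin{lem}\label{lem:nec}
The spectral data of a self-adjoint $F\in\fF^0$ satisfy {\rm(S)} and {\rm(P)}.
\end{lem}

\begin{proof}
Condition (S) follows from \eqref{sym}. For (P), we first reduce to the case $F=F^\dagger$. If $T\cdot F=F$, then the first nonzero subdiagonal of $T-I$ would commute with $J$, which is impossible; so $T=I$. Now let $F^\dagger=T\cdot F$. Then $F=(T^\dagger T)\cdot F$, whence $T^\dagger=T^{-1}$. Therefore, the equivalent matrix $T^{1/2}\cdot F$, with the unipotent square root, is fixed by $\dagger$.

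So let $F=F^\dagger$, and hence $M=M^\dagger$. Put $W=M\Pi_pM^{-1}K^{-1}$. For $v\in\mathbb C^n$, consider the function $w(\la)=v^*W(\la)v$ and the solution $Y=\Phi\Pi_pM^{-1}K^{-1}v$. Since $F^*K+KF=0$, we have $(Y^*KY)'=(\la-\la^\dagger)|Y_1|^2$. The first $n-p$ components of $Y(1)$ vanish, so $Y(1)^*KY(1)=0$. The first $p$ components of $y:=Y(0)-K^{-1}v$ vanish as well, and
$$
y^*Ky=-(\la-\la^\dagger)\int_0^1|Y_1|^2dx-\bar w+(-1)^nw+v^*Kv.
$$
The left-hand side is $0$ for even $n$, and it is $(-1)^p|y_{p+1}|^2$ for odd $n$. Consequently, in $\mathbb H$, the function $\Im w$ is bounded below for even $n$, and $(-1)^p\Re w$ is bounded above for odd $n$.

Looking at the leading Laurent term, we see that $w$ has no poles in $\mathbb H$, and that its poles on $\partial\mathbb H$ are simple with negative residues. Since $v$ is arbitrary, $W$ has the properties listed in (P). Finally, $W=A_\mu W_\mu KA_\mu^{-1}K^{-1}$. For $\mu\in\partial\mathbb H$, the uniqueness of \eqref{fact} gives $A_\mu^\dagger=A_\mu$, so $W=A_\mu W_\mu A_\mu^\sharp$. Thus these properties pass to $W_\mu$.
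\end{proof}

\begin{lem}\label{lem:solve}
Condition~1 of Theorem~\ref{thm:nsc}, together with {\rm(S)} and {\rm(P)}, implies $\mathcal Z(x)=\{0\}$ for all $x\in[0,1]$.
\end{lem}

\begin{proof}
Let $z\in\mathcal Z(x)$, and put $h_\mu=z\cN_\mu^{-1}$. By (S), we have $\cN_{\mu^\dagger}^\sharp=K\cN_\mu^{-1}K^{-1}$. Hence, near any $\mu$,
$$
zK^{-1}z^\sharp=h_\mu K^{-1}h_{\mu^\dagger}^\sharp,\qquad\mathcal B:=z\Pi_pK^{-1}z^\sharp=h_\mu W_\mu h_{\mu^\dagger}^\sharp.
$$
Since $\Re s_{n+1-k}(\la^\dagger)=-\Re s_k(\la)$, both functions are $O(|\la|^{-1-1/n})$ on $\Gamma_\nu$. The first one is entire, so it vanishes. As $\mathcal B^\sharp=(-1)^{n-1}z(I-\Pi_{n-p})K^{-1}z^\sharp$, it follows that, on $\partial\mathbb H$,
$$
\Im\mathcal B=0\quad(n\text{ even}),\qquad2\Re\mathcal B=(-1)^{p+1}|z_{p+1}|^2\quad(n\text{ odd}).
$$
By (P), $\mathcal B$ is holomorphic in $\mathbb H$. Its poles on $\partial\mathbb H$ are simple, with the residues
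$$
\varrho_\mu=h_\mu(\mu)\Bigl(\Res_{\la=\mu}W_\mu\Bigr)h_\mu(\mu)^*\le0.
$$

Integrate $\mathcal B/(2\pi\ii)$ over the boundary of the half-disk cut from $\mathbb H$ by $\Gamma_\nu$, in the principal value sense, and take the real part. If $\ell_\nu$ is the diameter of this half-disk, we get
$$
\frac12\sum_{\mu\in\ell_\nu}\varrho_\mu+o(1)=\begin{cases}0,&n\text{ even},\\ \dfrac1{4\pi}\displaystyle\int_{\ell_\nu}|z_{p+1}|^2\,|d\la|,&n\text{ odd}.\end{cases}
$$
Letting $\nu\to\infty$, we conclude that all $\varrho_\mu$ vanish, and that $z_{p+1}\equiv0$ for odd $n$. Thus, in both cases, $z^-:=z\Pi_p=z\Pi_{n-p}$.

The row $z^-$ is admissible. Indeed, $z^-\cN_\mu^{-1}=h_\mu W_\mu K$ is holomorphic at $\mu$ for $\mu\in\mathbb H$. The same holds for $\mu\in\partial\mathbb H$, because $\varrho_\mu=0$ and semidefiniteness give $h_\mu(\mu)\Res W_\mu=0$. For the remaining $\mu$, we have $\mu^\dagger\in\mathbb H$. Applying $\sharp$ to $W_{\mu^\dagger}$ shows that $\cN_\mu\Pi_{n-p}\cN_\mu^{-1}$ is holomorphic at $\mu$. Hence so is $z^-\cN_\mu^{-1}=h_\mu\cN_\mu\Pi_{n-p}\cN_\mu^{-1}$.

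We now use assertion~3 of Lemma~\ref{lem:struct} twice. If $z^-\ne0$, then its last nonzero component $z_k$ is entire. Here $k\le p$, so $\Re s_k\le0$, and \eqref{growth} contradicts Liouville's theorem. Hence $z^-=0$.

If $z\ne0$, then its first nonzero component $z_k$ has $k>n-p$, so $\Re s_k\ge0$. With $\Delta_k$ from \eqref{defr}, the function $z_k\Delta_k/\Delta_{k-1}$ is entire. By \eqref{growth} and \eqref{estD},
$$
|z_k\Delta_k/\Delta_{k-1}|\le C|\la|^{(k-n-1)/n}e^{(x-1)\Re s_k}\to0,\qquad\la\in\Gamma_\nu,\quad\nu\to\infty.
$$
This is again a contradiction, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
Necessity follows from Lemmas~\ref{lem:asympt} and~\ref{lem:nec}. Conversely, Lemma~\ref{lem:solve} and Theorem~\ref{thm:nsc} provide $F\in\fF^\al$ with the data $\fS$. By (S) and \eqref{sym}, the matrix $F^\dagger$ has the same data. By Theorem~\ref{thm:uniq}, it is equivalent to $F$.
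\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
Take $n=3$ and $\al=1$. Then $\mathbb H=\{\Re\la<0\}$. The third column of $W_\mu$ is the first column of $\cN_\mu$, and the other columns vanish.

For $\Re\mu<0$, condition (P) says that $(\cN_\mu)_{2,1}=(\cN_\mu)_{3,1}=0$. So, off the imaginary axis, (S) and (P) mean that
$$
\cN_\mu=I+g_\mu E_{2,1},\qquad\cN_{-\bar\mu}=I+g_\mu^\sharp E_{3,2},\qquad\Re\mu>0.
$$
Here $m_1(\mu)=m_2(-\bar\mu)=\deg g_\mu$.

For $\Re\mu=0$, the residue of $W_\mu$ is Hermitian, which forces $(\cN_\mu)_{2,1}=0$. Then (S) gives $(\cN_\mu)_{3,2}=0$. So (S) and (P) mean that $\cN_\mu=I-\gamma_\mu E_{3,1}/(\la-\mu)$ with $\gamma_\mu\ge0$. If $\gamma_\mu>0$, then $m_1(\mu)=m_2(\mu)=1$.

For large $l$, we thus have $\la_{l,2}=-\bar\la_{l,1}$ and $\be_{l,2}=-\bar\be_{l,1}$. Hence condition~1 is equivalent to its case $k=1$ with a real constant $a_1=-2\theta/3$. It remains to apply Theorems~\ref{thm:uniq} and~\ref{thm:sa} and Lemma~\ref{lem:gauge}.
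\end{proof}

\section{Conclusion}\label{sec:concl}

We have characterized the spectral data of the classes $\fF^\al$, $0\le\al\le n-1$, for every order $n$ and for arbitrary multiplicities and coincidences of eigenvalues. In the self-adjoint case, all the conditions are explicit. In the general case, one solvability condition remains, and Remark~\ref{rem:ex} shows that it is needed.

The results have two limits. First, for $\al<n-2$, they describe the whole class $\fF^\al$ of quasi-differential equations. We do not single out the subclasses that arise from particular regularizations of distribution coefficients. Second, for $\al\ge n$, we do not describe the admissible asymptotic coefficients. However, the bound $\al\le n-1$ was used only in Lemmas~\ref{lem:asympt} and~\ref{lem:poly}. Therefore, Theorems~\ref{thm:nsc} and~\ref{thm:sa} hold for every $\al\ge0$ if \eqref{asla} and \eqref{asbe} are replaced by the requirement that \eqref{xi} holds for some $\tilde F\in\fF^\al$.

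\begin{thebibliography}{99}

\bibitem{GL51}
Gel'fand, I.M.; Levitan, B.M. On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR, Ser. Mat. 15 (1951), 309--360.

\bibitem{HM03}
Hryniv, R.O.; Mykytyuk, Y.V. Inverse spectral problems for Sturm--Liouville operators with singular potentials, Inverse Problems 19 (2003), 665--684.

\bibitem{But07}
Buterin, S.A. On inverse spectral problem for non-selfadjoint Sturm--Liouville operator on a finite interval, J. Math. Anal. Appl. 335 (2007), 739--749.

\bibitem{Leib66}
Leibenson, Z.L. The inverse problem of spectral analysis for higher-order ordinary differential operators, Trudy Moskov. Mat. Obshch. 15 (1966), 70--144.

\bibitem{Leib71}
Leibenson, Z.L. Spectral expansions of transformations of systems of boundary value problems, Trudy Moskov. Mat. Obshch. 25 (1971), 15--58.

\bibitem{Yur02}
Yurko, V.A. Method of Spectral Mappings in the Inverse Problem Theory, VSP, Utrecht (2002).

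\bibitem{Bond22}
Bondarenko, N.P. Reconstruction of higher-order differential operators by their spectral data, Mathematics 10 (2022), no.~20, 3882.

\bibitem{Bond23}
Bondarenko, N.P. Inverse spectral problem for the third-order differential equation, Results Math. 78 (2023); arXiv:2303.13124.

\bibitem{Bond24}
Bondarenko, N.P. Necessary and sufficient conditions for solvability of an inverse problem for higher-order differential operators, Mathematics 12 (2024), no.~1, 61; arXiv:2311.05222.

\bibitem{Bond26}
Bondarenko, N.P. Uniform stability of higher-order inverse spectral problems, preprint (2026), arXiv:2606.16718.

\bibitem{Bond4}
Bondarenko, N.P. Spectral data asymptotics for fourth-order boundary value problems, preprint (2023), arXiv:2310.13964.

\bibitem{DS85}
Drinfeld, V.G.; Sokolov, V.V. Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

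\bibitem{SW85}
Segal, G.; Wilson, G. Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{DDT00}
Dorey, P.; Dunning, C.; Tateo, R. Differential equations for general $SU(n)$ Bethe ansatz systems, J. Phys. A 33 (2000), 8427--8441.

\bibitem{PT87}
P\"oschel, J.; Trubowitz, E. Inverse Spectral Theory, Academic Press, Boston (1987).

\bibitem{ZS79}
Zakharov, V.E.; Shabat, A.B. Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, Funct. Anal. Appl. 13 (1979), 166--174.

\bibitem{BDT88}
Beals, R.; Deift, P.; Tomei, C. Direct and Inverse Scattering on the Line, AMS, Providence (1988).

\bibitem{MS16}
Mirzoev, K.A.; Shkalikov, A.A. Differential operators of even order with distribution coefficients, Math. Notes 99 (2016), 779--784.

\bibitem{MS19}
Mirzoev, K.A.; Shkalikov, A.A. Ordinary differential operators of odd order with distribution coefficients, preprint (2019), arXiv:1912.03660.

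\bibitem{Nai68}
Naimark, M.A. Linear Differential Operators, Parts I, II, Ungar, New York (1967, 1968).

\bibitem{BondLoc}
Bondarenko, N.P. Local solvability and stability of an inverse spectral problem for higher-order differential operators, Mathematics 11 (2023), no.~18, 3818.

\end{thebibliography}
\end{document}
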